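\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Jac}{Jac}
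\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[The distribution of rank parities]{On the distribution of rank parities for abelian surfaces and hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Order by height the genus 2 curves over $\Q$ whose defining sextic is a product of three rational quadratics. We prove that half of their Jacobians have root number $-1$, and that half have odd $2^\infty$-Selmer rank. The same holds in every higher genus for the curves $y^2=f_1\cdots f_k$ with $k\ge3$ factors of the same even degree. The proofs are unconditional and use no case of Chowla's conjecture. Given finiteness of Tate--Shafarevich groups, half of these Jacobians have odd Mordell--Weil rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

The parity conjecture, a consequence of the conjecture of Birch and Swinnerton-Dyer, asserts that an abelian variety over a number field has odd rank precisely when its global root number is $-1$. Assuming finiteness of Tate--Shafarevich groups, Dokchitser and Maistret \cite{DM} proved it for semistable principally polarised abelian surfaces, subject to a condition above 2 that Gehrunger \cite{Geh} has since removed. Much of the interest of such results lies in the fact that the sign $-1$ forces the existence of points of infinite order. They do not say how often this sign occurs. The standard expectation is:

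\begin{conjecture}[Equidistribution of parities]\label{conj}
Fix $g\ge2$. Among the curves $y^2=F(x,z)$, where $F$ runs over the integral binary forms of degree $2g+2$ with non-zero discriminant, ordered by height, half have a Jacobian with root number $-1$ and half have a Jacobian of odd rank.
\end{conjecture}

We prove the corresponding statement for forms that factor. Write $|F|$ for the height of $F$, that is the largest absolute value of its coefficients, and $J_F$ for the Jacobian of $C_F:y^2=F(x,z)$. Let $w(F)$ be the global root number of $J_F/\Q$, and let $\rho(F)=(-1)^{\rk_2 J_F/\Q}$, where $\rk_2$ denotes the $2^\infty$-Selmer rank.

\begin{theorem}[see Theorem \ref{thm:main}]\label{intro:main}
Let $n\ge2$ be even and let $k\ge3$. Let $\cF(X)$ be the set of binary forms $F$ with $|F|\le X$ and $\disc F\ne0$ that are products of $k$ integral binary forms of degree $n$. Then
$$
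\lim_{X\to\infty}\frac{\#\{F\in\cF(X): w(F)=-1\}}{\#\cF(X)}
=\lim_{X\to\infty}\frac{\#\{F\in\cF(X): \rho(F)=-1\}}{\#\cF(X)}=\frac12 .
$$
\end{theorem}

For $n=2$ and $k=3$ these are the genus 2 curves whose Jacobian has a Richelot isogeny with kernel consisting of rational points. They are Zariski dense in the moduli space of principally polarised abelian surfaces. Taking $n=2$ and $k=g+1$ gives a Zariski dense family of hyperelliptic curves of any genus $g\ge2$.

\begin{corollary}\label{intro:ranks}
If the Tate--Shafarevich groups of these Jacobians are finite, then half of them have odd Mordell--Weil rank. In particular, at least half have infinitely many rational points.
\end{corollary}

Finiteness of Tate--Shafarevich groups is a recent theorem of OpenAI, according to \cite{Geh} \S1. As we know that result only through this quotation, we keep it as a hypothesis in the one statement that needs it. The parity conjecture is not used anywhere: the two signs are treated separately.

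Most earlier work concerns elliptic curves. Helfgott \cite{Hel} showed that the root number in a one-parameter family with multiplicative reduction is governed by the Liouville function of a polynomial. Equidistribution then follows from Chowla's conjecture and a squarefree sieve, and is unconditional in cases where the polynomial has very small degree or splits into linear factors; see also \cite{Des}. For all elliptic curves one meets the M\"obius function of $4a^3+27b^2$ (\cite{You} \S3). Bhargava and Shankar \cite{BS} avoid it on a subfamily of positive density, on which twisting by $-1$ reverses the sign. The discriminant in Theorem \ref{intro:main} has irreducible factors of degrees $2n-2$ and $2n$, and we prove nothing about the Liouville function on their values.

There are two steps to the proof, described in \S\ref{ss:formula} and \S\ref{ss:cancel}. Single out three factors $r,s,t$ of $F$. The first step shows that every term of Liouville type in $w(F)$ or $\rho(F)$ involves at most two of $r,s,t$, and that what remains is a single Jacobi symbol. The second shows that this symbol does not correlate with \emph{any} product of functions of two variables.

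\subsection{A formula for the two signs}\label{ss:formula}

Let $V\simeq\Z^{n+1}$ be the lattice of integral binary forms of degree $n$. If $f$ is a form of even degree, $p$ is an odd prime and $\alpha\in\PP^1(\F_p)$, the Legendre symbol of $f(\alpha)$ does not depend on the coordinates chosen for $\alpha$.

\begin{definition}\label{def:nodal}
Let $F$ be an integral binary form of even degree and $p$ an odd prime. We say that $F$ is \emph{smooth} at $p$ if its reduction $\bar F$ is non-zero and has no repeated zero in $\PP^1(\bar\F_p)$. It is \emph{nodal} at $p$ if $\bar F=l^2G$, where $l$ is linear and $lG$ is non-zero with no repeated zero. The zero $\alpha\in\PP^1(\F_p)$ of $l$ is then the \emph{node} of $F$, and we set $\epsilon_p(F)=\bigl(\frac{G(\alpha)}p\bigr)$.
\end{definition}

\begin{definition}\label{def:symbol}
Fix $M\ge2$. For $s,t\in V$ with $\disc(st)\neq0$, let $D(s,t)$ be the product of the primes $p>M$ at which $st$ is nodal and its node $\alpha_p$ is a common zero of $s$ and $t$. It divides $\Res(s,t)$. For $r\in V$ put
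$$
\chi_{s,t}(r)=\prod_{p\mid D(s,t)}\leg{r(\alpha_p)}{p}.
$$
If $\disc(st)=0$, put $D(s,t)=1$ and $\chi_{s,t}=1$. In all cases
\begin{equation}\label{eq:invariance}
\chi_{s,t}(r+s)=\chi_{s,t}(r+t)=\chi_{s,t}(r).
\end{equation}
\end{definition}

\begin{definition}\label{def:generic}
A function of $(r,s,t)\in V^3$ is \emph{pairwise} if it has the form $P_1(s,t)P_2(r,t)P_3(r,s)$ with each $P_i$ taking values in $[-1,1]$.

Let $h$ be an integral form of degree $n(k-3)$. A triple $(r,s,t)\in V^3$ is \emph{generic} for $(h,M)$ if, for every prime $p>M$, the form $hrst$ is smooth or nodal at $p$ and $p^2$ divides none of $\Res(r,s)$, $\Res(r,t)$ and $\Res(s,t)$.

A \emph{local sign} at a place $v$ of $\Q$ is a locally constant $\pm1$-valued function of quadruples $(h,r,s,t)$ of forms over $\Q_v$, of the above degrees and with $\disc(hrst)\ne0$, that is unchanged when any of the four forms is multiplied by a non-zero square.
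\end{definition}

\begin{theorem}[=Theorems \ref{thm:root} and \ref{thm:selmer}]\label{intro:formula}
Let $\Phi$ be $w$ or $\rho$. There are local signs $\kappa_v$ with the following property. For every $h$ and $M$ there is a pairwise function $P$ such that
$$
\Phi(hrst)=\chi_{s,t}(r)\,P(r,s,t)\prod_{v\le M\text{ or }v=\infty}\kappa_v(h,r,s,t)
$$
for all triples that are generic for $(h,M)$.
\end{theorem}

The function $P$ is quite out of our control. For $\Phi=\rho$ it even contains the parity of the Selmer rank of another Jacobian.

\subsection{Cancellation}\label{ss:cancel}

Write $V(H)=\{f\in V:|f|\le H\}$, and $\E$ for an average.

\begin{theorem}[proved in \S\ref{s:cancel}]\label{intro:cancel}
Fix $M$. Let $H_1\ge H_2\ge H_3$, with $H_3\to\infty$ and $H_1/H_2\to\infty$. Then
$$
\E_{r\in V(H_1)}\,\E_{s\in V(H_2)}\,\E_{t\in V(H_3)}\ P(r,s,t)\,\chi_{s,t}(r)\longrightarrow0,
$$
uniformly over all pairwise functions $P$.
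\end{theorem}

Removing $P$ by the Cauchy--Schwarz inequality leaves a sum over $r$ of a product of four characters. Its modulus is far too large for the sum to be estimated directly. However, the invariance \eqref{eq:invariance} lets us remove three of the four characters as well, and the sum that remains is just long enough for Weil's bound. This step needs $r$ to be much larger than $s$ and $t$, which is automatic for the factors of almost all $F\in\cF(X)$.

\begin{remark}\label{rmk:short}
Theorem \ref{intro:main} falls short of Conjecture \ref{conj}. The forms in $\cF(X)$ have density 0 among all forms, and the method needs three rational factors. It says nothing about irreducible forms, about elliptic curves, or about those C2D4 curves of \cite{DM} for which two of the three quadratics are Galois conjugate.
\end{remark}

\begin{remark}
Several of the tools are borrowed. Eliminating functions of fewer variables by Cauchy--Schwarz is the box norm argument of Babai--Nisan--Szegedy \cite{BNS} and Gowers \cite{Gow}, and our use of \eqref{eq:invariance} is modelled on the generalised von Neumann inequality \cite{GT}. Oscillation of Jacobi symbols against arbitrary coefficients was applied to Selmer groups by Heath-Brown \cite{HB}. The isogeny in \S\ref{s:selmer} has been used to study parities of ranks by Green \cite{Gre}; see also \cite{DGKM}. Counting lattice points to exclude large square factors follows Greaves \cite{Grv}.
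\end{remark}

\subsection{Overview}

In \S\ref{s:notation} we state the results that we quote. We prove Theorem \ref{intro:formula} for root numbers in \S\ref{s:root}, using Hilbert reciprocity, and for Selmer ranks in \S\ref{s:selmer}, using Tamagawa numbers. In \S\ref{s:lattice} we bound the number of forms that share a zero with a given form modulo an integer. This bound is used twice: to show that resultants rarely have large square factors, and in the proof of Theorem \ref{intro:cancel} in \S\ref{s:cancel}. The pieces are assembled in \S\ref{s:global}.

\section{Notation and background}\label{s:notation}

\subsection{General notation}

The integers $n$ and $k$ are fixed as in Theorem \ref{intro:main}, and implied constants may depend on them. We set $w(F)=\rho(F)=0$ if $\disc F=0$. If $F$ is a quadratic form with $\disc F\neq0$ then $J_F=0$ and $\rho(F)=1$. We also write

\smallskip
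\begin{tabular}{ll}
$w_v(A)$, $c_p(A)$ & local root number and Tamagawa number of an abelian variety $A$\\
$\tilde m$ & $2$ if $m$ is even, $1$ if $m$ is odd\\
$\omega(D)$ & number of prime factors of $D$\\
$e(x)$ & $e^{2\pi ix}$
\end{tabular}
\smallskip

\noindent For complex forms of bounded degree we have $|fg|\asymp|f||g|$. By Hilbert's irreducibility theorem, almost all $f\in V(H)$ are irreducible over $\Q$ as $H\to\infty$. Almost all also have content at most $H^{1/4}$ and height at least $H^{3/4}$, so that their primitive part has height at least $\sqrt H$.

\subsection{Semistable curves}

\begin{theorem}[\cite{SGA7} IX \S\S11--12, \cite{DD1} Prop.\ 3.23]\label{thm:graph}
Let $C/\Q_p$ be a curve with Jacobian $J$ and with a semistable model over $\Z_p$. Let $\Gamma$ be the dual graph of the geometric special fibre, where a double point with \'etale local equation $UU'=p^m$ gives an edge of length $m$. The component group of $J$ is, compatibly with Frobenius, the cokernel of the map from $H_1(\Gamma,\Z)$ to its dual given by the length pairing. The number $c_p(J)$ counts its Frobenius-invariant elements, and $w_p(J)=(-1)^d$, where $d$ is the rank of the Frobenius invariants of $H_1(\Gamma,\Z)$. The Frobenius module $H_1(\Gamma,\Q)$ is the rational character group of the toric part of the reduction of $J$, and so is an isogeny invariant.
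\end{theorem}

In particular, if $H_1(\Gamma,\Z)$ is generated by one cycle of length $m$ on which Frobenius acts by $\epsilon=\pm1$, then
\begin{equation}\label{eq:onecycle}
w_p(J)=-\epsilon,\qquad c_p(J)=\begin{cases}m&\text{if }\epsilon=1,\\ \tilde m&\text{if }\epsilon=-1.\end{cases}
\end{equation}
Suppose that $F$ has even degree at least 4 and $\disc F\ne0$. If $F$ is smooth at $p$ then $C_F$ has good reduction. If $F$ is nodal at $p$ then the model $y^2=F$ has a geometrically irreducible special fibre with one double point, and \eqref{eq:onecycle} applies with $m=\ord_p\disc F$ and $\epsilon=\epsilon_p(F)$.

For every prime $p$ and $\ell\ne p$, the $\ell$-adic Galois representation of $J_F/\Q_p$ is locally constant in $F$ \cite{Kis}. Hence so is $w_p(J_F)$. Finally $w_\infty(J_F)=(-1)^{\dim J_F}$.

\subsection{Isogenies}

A curve $C$ of genus $g\ge1$ is \emph{deficient} at $v$ if it has no $\Q_v$-rational divisor of degree $g-1$. Put $\mu_v(C)=-1$ in this case and $\mu_v(C)=1$ otherwise.

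\begin{theorem}[\cite{DD2} Thm.\ 4.3, \cite{PS} Thm.\ 8 and Cor.\ 12]\label{thm:isogeny}
Let $A$ and $A'$ be products of Jacobians of curves of positive genus over $\Q$, with their product polarisations, and let $\phi:A\to A'$ be an isogeny with $\phi^t\phi=[2]$. Let $\phi_v$ be the induced map on $\Q_v$-points, and put
$$
\lambda_v=(-1)^{\ord_2(\#\coker\phi_v/\#\ker\phi_v)}\prod_C\mu_v(C),
$$
where $C$ runs over all the curves involved. Then $(-1)^{\rk_2A/\Q}=\prod_v\lambda_v$. For odd primes $p$ one has $\#\coker\phi_p/\#\ker\phi_p=c_p(A')/c_p(A)$.
\end{theorem}

For a pair of Jacobians this is \cite{DM} Thm.\ 3.2 and Lemma 3.4. The proof there applies to products, on using the theorem of Poonen and Stoll for each factor.

\subsection{Sieves, character sums and lattices}

\begin{theorem}[Ekedahl \cite{Eke}; \cite{Poo} Lemma 5.1]\label{thm:ekedahl}
Let $Y\subset\mathbb A^N_\Z$ be a closed subscheme whose generic fibre has codimension at least 2. Consider the proportion of integer points in $\prod_i[-B_i,B_i]$ that reduce to a point of $Y(\F_p)$ for some $p>M$. Its upper limit as $\min B_i\to\infty$ tends to $0$ as $M\to\infty$.
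\end{theorem}

\begin{theorem}[Weil \cite{Wei}]\label{thm:weil}
If $p$ is odd, $c_1,\dots,c_4\in\F_p$ are distinct and $b\in\Z$, then
$$
\Bigl|\sum_{x\in\F_p}\leg{(x+c_1)\cdots(x+c_4)}{p}e(bx/p)\Bigr|\le4\sqrt p.
$$
\end{theorem}

We need three facts about a Euclidean lattice of rank $n$ with successive minima $\sigma_1\le\dots\le\sigma_n$ (see \cite{Cas} Ch.\ VIII). Its covolume is $\asymp\sigma_1\cdots\sigma_n$. Its dual lattice has a non-zero vector of length $\ll1/\sigma_n$. The number of its points of length $O(H)$ is $\ll\max_{0\le j\le n}H^j/(\sigma_1\cdots\sigma_j)$.

\section{Root numbers}\label{s:root}

In this section and the next, $h$ and $M$ are fixed, $(r,s,t)$ is generic for $(h,M)$, and $F=hrst$.

\begin{notation}
For $G\in\{h,r,s,t\}$ let $\cN(G)$ be the set of primes $p>M$ at which $G$ is nodal. For $G\in\{hr,hs,ht,rs,rt,st\}$ let $\cN(G)$ be the set of $p>M$ at which $G$ is nodal and the node is a common zero of the two factors. We call $rs$, $rt$ and $st$ \emph{major}, and the other seven forms \emph{minor}.
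\end{notation}

The primes $p>M$ at which $F$ is nodal form the disjoint union of the ten sets $\cN(G)$. For $p\in\cN(G)$ the forms $F$ and $G$ have the same node $\alpha$, and
\begin{equation}\label{eq:epsilon}
\ord_p\disc F=\ord_p\disc G,\qquad \epsilon_p(F)=\epsilon_p(G)\prod_f\leg{f(\alpha)}p,
\end{equation}
where $f$ runs over those of $h,r,s,t$ that do not occur in $G$.

\begin{lemma}\label{lem:minor}
Let $G$ be minor. For $p\in\cN(G)$, with node $\alpha_p$, let $\delta_p=\pm1$ and $e_{p,f}\in\Z_{\geq0}$ be quantities that depend on $(r,s,t)$ only through $G$. Then
$$
\prod_{p\in\cN(G)}\Bigl(\delta_p\prod_{f\text{ not in }G}\leg{f(\alpha_p)}p^{e_{p,f}}\Bigr)
$$
agrees with a pairwise function on generic triples.
\end{lemma}

\begin{proof}
The form $G$ involves at most one of $r,s,t$, and it determines $\cN(G)$ and the nodes. Hence, for each $f$, the product over $p$ of the terms involving $f$ depends on at most two of $r,s,t$.
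\end{proof}

\begin{definition}
Let $r,s,t$ be forms of degree $n$ over $\Q_v$ with $\disc(rst)\ne0$. At each closed point $\theta$ of the zero scheme of $s$ in $\PP^1_{\Q_v}$, the values $r(\theta)$ and $t(\theta)$ are non-zero and well defined up to squares in $\Q_v(\theta)$. We define the product of Hilbert symbols
$$
[r,t]_{s,v}=\prod_\theta\bigl(r(\theta),t(\theta)\bigr)_{\Q_v(\theta)} .
$$
By continuity of roots and Krasner's lemma this is a local sign.
\end{definition}

\begin{lemma}\label{lem:reciprocity}
For a generic triple,
$\displaystyle\chi_{r,s}(t)\,\chi_{s,t}(r)=\prod_{v\le M\text{ or }v=\infty}[r,t]_{s,v}$.
\end{lemma}

\begin{proof}
Hilbert reciprocity in the residue fields of the zeros of $s$ gives $\prod_v[r,t]_{s,v}=1$. Let $p>M$, and represent each zero $\theta$ of $s$ over $\Q_p$ by a primitive integral vector. Then $r(\theta)$ and $t(\theta)$ are units, and their Hilbert symbol is 1, unless $\theta$ reduces to a zero of $r$ or of $t$. This happens only for $p$ in $\cN(rs)$ or $\cN(st)$.

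If $p\in\cN(rs)$, the node $\alpha$ is a simple zero of $s$ modulo $p$, so exactly one $\theta$ reduces to it, and this $\theta$ is $\Q_p$-rational. Here $\ord_pr(\theta)=\ord_p\Res(r,s)=1$ and $t(\theta)$ is a unit. Hence $[r,t]_{s,p}=\bigl(\frac{t(\alpha)}p\bigr)$. In the same way $[r,t]_{s,p}=\bigl(\frac{r(\alpha)}p\bigr)$ for $p\in\cN(st)$. The product over $p>M$ is therefore $\chi_{r,s}(t)\chi_{s,t}(r)$.
\end{proof}

\begin{theorem}\label{thm:root}
Theorem \ref{intro:formula} holds for $\Phi=w$, with $\kappa_v=w_v(J_{hrst})\,[r,t]_{s,v}\,[r,s]_{t,v}$.
\end{theorem}

\begin{proof}
By \eqref{eq:onecycle}, $\prod_{p>M}w_p(J_F)$ is the product of $-\epsilon_p(F)$ over the ten sets $\cN(G)$. By \eqref{eq:epsilon} and Lemma \ref{lem:minor}, the minor $G$ contribute a pairwise function. The contribution of $G=st$ is $\chi_{s,t}(r)$ times a function of $(s,t)$, and similarly for $rs$ and $rt$. So, up to a pairwise function, the product equals $\chi_{s,t}(r)\chi_{r,s}(t)\chi_{r,t}(s)$. All three symbols are $\pm1$. Now apply Lemma \ref{lem:reciprocity} as stated, and again with $s$ and $t$ interchanged.
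\end{proof}

\section{Parity of $2^\infty$-Selmer ranks}\label{s:selmer}

Let $B$ be the curve
$$
B:\qquad y_1^2=r(x,z),\qquad y_2^2=(hst)(x,z).
$$
It is a $(\Z/2\Z)^2$-cover of $\PP^1$ with intermediate curves $C_r$, $C_{hst}$ and $C_F$. Pulling back divisors along the three quotient maps $\pi_i$ gives a homomorphism
$$
\phi:A=J_r\times J_{hst}\times J_F\longrightarrow A'=\Jac B .
$$
The two sides have the same dimension, $\pi_{i*}\pi_i^*=[2]$, and $\pi_{i*}\pi_j^*=0$ for $i\ne j$ because it factors through $\Jac\PP^1$. Thus $\phi$ is an isogeny with $\phi^t\phi=[2]$. Let $\lambda_v=\lambda_v(h,r,s,t)$ be as in Theorem \ref{thm:isogeny}, where the conic $C_r$ is omitted if $n=2$. Then
\begin{equation}\label{eq:rho}
\rho(F)=\rho(r)\,\rho(hst)\prod_v\lambda_v .
\end{equation}

\begin{lemma}\label{lem:localsign}
For every place $v$, the function $\lambda_v$ is a local sign.
\end{lemma}

\begin{proof}
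Multiplying a form by a square does not change the curves or the maps between them. For a non-zero invariant exterior form $\eta$ on $A'$,
$$
\frac{\#\coker\phi_v}{\#\ker\phi_v}=\int_{A'(\Q_v)}|\eta|\Big/\int_{A(\Q_v)}|\phi^*\eta| .
$$
As $(h,r,s,t)$ varies, $A$ and $A'$ form abelian schemes, and locally we may choose $\eta$ to vary algebraically. Both integrals are then taken along the fibres of proper submersions, so they are continuous. Their ratio is a power of 2, and hence locally constant.

Each of our curves $C$ has a rational divisor of degree 4. By Riemann--Roch, if $C$ has genus $g$ then it is deficient if and only if $\operatorname{Sym}^{g+3}C$ has no $\Q_v$-point. In a smooth proper family this condition is open and closed.
\end{proof}

\begin{lemma}\label{lem:lambda}
Let $p$ be odd. If $F$ is smooth at $p$ then $\lambda_p=1$. Suppose that $F$ is nodal at $p$ with node $\alpha$, and put $m=\ord_p\disc F$ and $\epsilon=\epsilon_p(F)$.
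\begin{enumerate}
\item If $\{u,u'\}=\{r,hst\}$, $\deg u\ge4$ and $\alpha$ is a double zero of $u$, then $\lambda_p=\bigl(\frac{u'(\alpha)}p\bigr)^{m+1}$.
\item If $n=2$ and $\alpha$ is a double zero of $r$, then $\lambda_p=-\epsilon^{m+1}$.
\item If $\alpha$ is a common zero of $r$ and $hst$, then $m$ is even and $\lambda_p=-\epsilon^{m/2+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the models over $\Z_p$ given by the equations. They are smooth away from the points above $\alpha$. None of $r$, $hst$ and $F$ is a square over $\bar\F_p$, except for $r$ in case (2). So the special fibres of the curves of positive genus are geometrically integral, except for that of $B$ in case (2), which has two reduced components.

A geometrically integral special fibre has smooth points over all sufficiently large extensions of $\F_p$. These lift, so the curve has a rational divisor of degree 1. In case (2) the same argument over $\F_{p^2}$ gives a divisor of degree 2 on $B$, and the genus of $B$ is $2\dim J_{hst}+1$. Thus none of the curves is deficient, and $\lambda_p=(-1)^{\ord_2(c_p(A')/c_p(A))}$. This settles the smooth case.

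(1) Put $\nu=\bigl(\frac{u'(\alpha)}p\bigr)$. The curve $C_{u'}$ has good reduction. The curves $C_F$ and $C_u$ each have one loop of length $m$, with signs $\epsilon$ and $\epsilon\nu$. The map $B\to C_u$ is \'etale above the double point, so $B$ has two loops of length $m$.

If $\nu=1$, both double points of $B$ are rational and have sign $\epsilon$. Hence $c_p(A')=c_p(A)$. If $\nu=-1$, Frobenius swaps the two loops, and its square acts trivially as it does so on the loop of $C_u$. Hence $c_p(A')=m$, while $c_p(A)=m\tilde m$. So $\lambda_p=-1$ exactly when $\nu=-1$ and $m$ is even.

(2) The two components of $B$ meet at two points of thickness $m$. So $B$ has one cycle, of length $2m$, and $C_F$ has one of length $m$.

(3) The zeros of $r$ and $hst$ that lift $\alpha$ differ by an element $d\in\Z_p$ with $2\ord_pd=m$. Above $\alpha$, the curve $B$ has \'etale local equation $Y_1^2-Y_2^2=d$. So $B$ has one cycle, of length $m/2$, and $C_F$ has one of length $m$.

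In both (2) and (3), $J_r$ and $J_{hst}$ have good reduction. Frobenius acts on both cycles by $\epsilon$, by isogeny invariance. If $j$ is the shorter of the two lengths, \eqref{eq:onecycle} shows that $(c_p(A')/c_p(A))^{\pm1}$ is $2$ when $\epsilon=1$ and $2/\tilde j$ when $\epsilon=-1$. Hence $\lambda_p=-\epsilon^{j+1}$.
\end{proof}

\begin{theorem}\label{thm:selmer}
Theorem \ref{intro:formula} holds for $\Phi=\rho$, with $\kappa_v=\lambda_v$.
\end{theorem}

\begin{proof}
The factor $\rho(r)\rho(hst)$ in \eqref{eq:rho} is pairwise. By Lemma \ref{lem:lambda}, \eqref{eq:epsilon} and Lemma \ref{lem:minor}, so is $\prod_{p\in\cN(G)}\lambda_p$ for each minor $G$. For $p\in\cN(rs)$ we are in case (3) with $m=2$, so $\lambda_p=-1$, and the product over these primes is a function of $(r,s)$. The same applies to $rt$. For $p\in\cN(st)$ we are in case (1) with $u'=r$ and $m=2$, and the product over these primes is $\chi_{s,t}(r)$.
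\end{proof}

\section{Forms with a common zero}\label{s:lattice}

\subsection{A lattice point estimate}

The point of the next lemma is that its second term is smaller than $H^{n+1}/\sqrt m$ by a factor of $|g|$.

\begin{lemma}\label{lem:lattice}
Let $g\in V$ be primitive and irreducible, and let $m\ge1$. For each prime $p\mid m$ let $\theta_p\in\Z_p^2$ be a primitive vector with $g(\theta_p)=0$, and put
$$
\Lambda=\{f\in V:\ f(\theta_p)\in m\Z_p\text{ for all }p\mid m\}.
$$
Then for $H\ge|g|$,
$$
\#(\Lambda\cap V(H))\ll\frac{H^{n+1}}m+\frac{H^{n+1}}{|g|\sqrt m}+\frac H{|g|}.
$$
\end{lemma}

\begin{proof}
The lattice $\Lambda$ has index $m$ in $V$ and contains $g$. So $\Lambda'=\Lambda/\Z g$ is a lattice of covolume $\asymp m/|g|$ in $(V\otimes\R)/\R g$, with the quotient Euclidean norm. Let $\sigma_1\le\dots\le\sigma_n$ be its successive minima.

\underline{The first minimum.} If $f\in\Lambda$ is not a multiple of $g$, then $\Res(f,g)$ is a non-zero multiple of $m$. It is unchanged on adding a real multiple of $g$ to $f$, and has degree $n$ in each argument. Hence $m\ll\sigma_1^n|g|^n$, that is
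\begin{equation}\label{eq:first}
\sigma_1\gg m^{1/n}|g|^{-1}.
\end{equation}

\underline{The last minimum.} Let $\xi$ be a non-zero vector of the dual lattice of $\Lambda'$. Thus $\xi:V\to\Q$ is linear, $\xi(\Lambda)\subset\Z$ and $\xi(g)=0$. Let $K=\Q(\theta)$, where $g(\theta,1)=0$. Put $q=g/(x-\theta z)$, extend $\xi$ linearly over $K$, and set $\beta=\xi(zq)\in K$. Since $\xi(g)=0$, we have $\xi(xq)=\theta\beta$. The $n$ conjugates of $zq$, together with $g$, span $V\otimes\bar\Q$, so $\beta\ne0$.

Use the normalised absolute values $\|\cdot\|_v$ of $K$, extended to forms by taking the maximum over coefficients. At a finite place $v$ above $p$ we claim that
\begin{equation}\label{eq:place}
\|\beta\|_v\max(1,\|\theta\|_v)=\max(\|\xi(zq)\|_v,\|\xi(xq)\|_v)\le b_v\|q\|_v .
\end{equation}
Here $b_v=1$, unless $p\mid m$ and $v$ is the place of degree one defined by $\theta_p$, in which case $b_v=p^{\ord_pm}$. As $m\xi$ is integral on $V$, the claim is clear at that place and when $p\nmid m$. At the other places above $p\mid m$ the factor $x-\theta z$ does not vanish at $\theta_p$, so $q(\theta_p)=0$. The forms in $V\otimes\Z_p$ that vanish at $\theta_p$ form a direct summand contained in $\Lambda\otimes\Z_p$. So $\xi$ is integral on them, and \eqref{eq:place} follows. At the infinite places \eqref{eq:place} holds with constants $b_v$ whose product is $\ll|\xi|^n$.

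By Gauss's lemma, $\|q\|_v\max(1,\|\theta\|_v)=1$ at finite places. At infinite places this quantity is $\ll\|g\|_v$. Multiply \eqref{eq:place} by $\max(1,\|\theta\|_v)$ and take the product over all $v$. The product formula removes $\beta$, and $\prod_v\max(1,\|\theta\|_v)$ is the Mahler measure of $g$, which is $\asymp|g|$. We obtain $|g|^2\ll m|\xi|^n|g|^n$. As this holds for every $\xi$,
\begin{equation}\label{eq:last}
\sigma_n\ll m^{1/n}|g|^{1-2/n}.
\end{equation}

\underline{Counting.} For $0\le j\le n/2$, the bound \eqref{eq:first} gives
$$
\frac{H^j}{\sigma_1\cdots\sigma_j}\le1+\Bigl(\frac H{\sigma_1}\Bigr)^{n/2}\ll1+\frac{(H|g|)^{n/2}}{\sqrt m}.
$$
For $n/2\le j\le n$, the bound \eqref{eq:last} gives
$$
\frac{H^j}{\sigma_1\cdots\sigma_j}\ll\frac{H^n|g|}m\Bigl(1+\Bigl(\frac{\sigma_n}H\Bigr)^{n/2}\Bigr)\ll\frac{H^n|g|}m+\frac{(H|g|)^{n/2}}{\sqrt m}.
$$
Since $|g|\le H$, the number of points of $\Lambda'$ of length $O(H)$ is $\ll1+H^n|g|/m+H^n/\sqrt m$. Each has $\ll H/|g|$ representatives in $V(H)$.
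\end{proof}

\subsection{Square factors of resultants}

\begin{proposition}\label{prop:square}
Let $H\ge H'\to\infty$ with $\log H\ll H'$. The proportion of pairs $(f,g)\in V(H)\times V(H')$ such that $p^2\mid\Res(f,g)$ for some prime $p\mid D(f,g)$ is $O(1/M)+o(1)$.
\end{proposition}

\begin{proof}
We may fix $g$, and assume that it is irreducible and that its primitive part $g_0$ has $|g_0|\ge\sqrt{H'}$. For $f$ and $p$ as in the statement, the node lifts by Hensel's lemma to a zero $\theta_p$ of $g_0$, and $\ord_pf(\theta_p)=\ord_p\Res(f,g)\ge2$. The resultant is non-zero and $\ll H^{2n}$, so $p\ll H^n$. For each $p$ there are at most $n$ choices of $\theta_p$ up to scaling. By Lemma \ref{lem:lattice} with $m=p^2$, the proportion of such $f$ is
$$
\ll\sum_{M<p\ll H^n}\Bigl(\frac1{p^2}+\frac1{p\sqrt{H'}}+\frac1{H^n\sqrt{H'}}\Bigr)\ll\frac1M+\frac{\log\log H}{\sqrt{H'}}.
$$
The last term tends to 0.
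\end{proof}

\section{Cancellation: proof of Theorem \ref{intro:cancel}}\label{s:cancel}

In this section $r$ ranges over $V(H_1)$, the variables $s,s',u,u'$ over $V(H_2)$, and $t,t'$ over $V(H_3)$. Put
$$
S=\E_{r,s,t}\,P_1(s,t)P_2(r,t)P_3(r,s)\chi_{s,t}(r).
$$

\subsection{Removing the pairwise function}

By Cauchy--Schwarz in $(r,s)$,
\begin{align*}
S^2&\le\E_{r,s}\bigl(\E_tP_1(s,t)P_2(r,t)\chi_{s,t}(r)\bigr)^2\\
&=\E_{r,t,t'}P_2(r,t)P_2(r,t')\,\E_sP_1(s,t)P_1(s,t')\chi_{s,t}(r)\chi_{s,t'}(r).
\end{align*}
Applying it again in $(r,t,t')$ and expanding the square,
\begin{equation}\label{eq:box}
S^4\le\E_{s,s',t,t'}|T|,\qquad T=\E_r\,\chi_{s,t}(r)\chi_{s,t'}(r)\chi_{s',t}(r)\chi_{s',t'}(r).
\end{equation}
The right-hand side no longer involves the $P_i$.

\subsection{Removing three characters}

Fix a large integer $N$, and let $i,i',j,j'$ range over $\{1,\dots,N\}$. Suppose that $\gamma_1,\gamma_2:V\to[-1,1]$ and that $\gamma_1$ is invariant under translation by some $d\in V(H_2)$. Translation by $id$ changes the box $V(H_1)$ in a proportion $O(NH_2/H_1)=o(1)$ of its points. Hence $\E_r\gamma_1(r)\gamma_2(r)=\E_r\gamma_1(r)\,\E_i\gamma_2(r+id)+o(1)$, and by Cauchy--Schwarz
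\begin{equation}\label{eq:vdc}
\bigl(\E_r\gamma_1(r)\gamma_2(r)\bigr)^2\le\E_{i,i'}\E_r\,\gamma_2(r+id)\gamma_2(r+i'd)+o(1).
\end{equation}
Write $\psi=\chi_{s',t'}$. By \eqref{eq:invariance} we can take $d=s$ and $\gamma_1=\chi_{s,t}\chi_{s,t'}$, which gives
$$
T^2\le\E_{i,i'}\E_r\,\chi_{s',t}(r+is)\chi_{s',t}(r+i's)\,\psi(r+is)\psi(r+i's)+o(1).
$$
The first two factors are invariant under $r\mapsto r+t$. Squaring, using Cauchy--Schwarz in $(i,i')$ and applying \eqref{eq:vdc} with $d=t$, we find that $T^4\le\E_{i,i',j,j'}U+o(1)$, where
$$
U=\E_r\,\psi(r+is+jt)\,\psi(r+i's+jt)\,\psi(r+is+j't)\,\psi(r+i's+j't).
$$
Together with \eqref{eq:box} this yields
$$
S^{16}\le\frac2N+\max_{i\ne i',\,j\ne j'}\E_{s,s',t,t'}|U|+o(1).
$$
Since $N$ is arbitrary, Theorem \ref{intro:cancel} follows from the next lemma.

\subsection{The remaining sum}

\begin{lemma}
For fixed $i\ne i'$ and $j\ne j'$ in $\{1,\dots,N\}$, we have $\E_{s,s',t,t'}|U|\to0$.
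\end{lemma}

\begin{proof}
Write $D=D(s',t')$. When $\disc(s't')\ne0$, the condition $p\mid D$ depends only on $(s',t')$ modulo $p$. For large $p$ it has density $p^{-1}+O(p^{-2})$: there are $p+1$ choices for the node, and $p^{2n}(1+O(1/p))$ choices for the two cofactors of degree $n-1$. For any finite set of primes these conditions become independent as $H_3\to\infty$. As $\sum1/p$ diverges, it follows that $\omega(D)$, and hence $D$, tends to infinity in probability.

Discarding a proportion $o(1)$ of the pairs $(s',t')$, we may thus assume that $D\to\infty$ uniformly, that $s'$ is irreducible, and that its primitive part has height at least $\sqrt{H_2}$. Fix such a pair. Note that
\begin{equation}\label{eq:Dsize}
D\le|\Res(s',t')|\ll H_2^{2n}.
\end{equation}
Evaluation at coordinate vectors for the nodes gives a surjection $\ell:V\to\Z/D\Z$ such that $\psi(r)$ is the Jacobi symbol $\bigl(\frac{\ell(r)}D\bigr)$. So
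$$
U=\E_rR(\ell(r)),\qquad R(x)=\leg{(x+c_1)\cdots(x+c_4)}D,
$$
where $c_1,\dots,c_4$ are the values of $\ell$ at $is+jt$, $i's+jt$, $is+j't$ and $i's+j't$.

\underline{Complete sums.} Let $D_0$ be the product of the primes $p\mid D$ modulo which the $c_\nu$ are not distinct. For $p>N$ each difference of two of them is a non-zero linear form modulo $p$ in the coefficients of $(s,t)$. It therefore vanishes with probability $\ll1/p+1/H_3$, and
$$
\E_{s,t}\log D_0\ll N+\sum_{p\mid D}\frac{\log p}p+\frac{\log D}{H_3}=o(\log D).
$$
So we may assume that $D_0\le D^{1/(4n)}$. By the Chinese remainder theorem, Theorem \ref{thm:weil} at the primes not dividing $D_0$, and the trivial bound at the others,
\begin{equation}\label{eq:complete}
\Bigl|\sum_{x\bmod D}R(x)e(bx/D)\Bigr|\le4^{\omega(D)}\sqrt{DD_0}\le4^{\omega(D)}D^{\frac12+\frac1{8n}}\qquad\text{for all }b\in\Z.
\end{equation}

\underline{Completion.} As $H_2/H_1\to0$, we have $U=\E_r\E_{u,u'}R(\ell(r)+\ell(u)-\ell(u'))+o(1)$. Expand $R$ in additive characters modulo $D$. Since
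$$
\frac1D\sum_{b\bmod D}\bigl|\E_u\,e(b\ell(u)/D)\bigr|^2=\Prob\bigl(\ell(u)=\ell(u')\bigr),
$$
the bound \eqref{eq:complete} gives
$$
|U|\le4^{\omega(D)}D^{\frac12+\frac1{8n}}\Prob\bigl(\ell(u)=\ell(u')\bigr)+o(1).
$$
The nodes are simple zeros of $s'$ modulo $p$, so they lift to $\Z_p$. Hence $\ker\ell$ is a lattice as in Lemma \ref{lem:lattice}, with $m=D$ and with $g$ the primitive part of $s'$. Applying that lemma with $H=2H_2$, and then \eqref{eq:Dsize},
$$
\Prob\bigl(\ell(u)=\ell(u')\bigr)\ll\frac1D+\frac1{\sqrt{H_2D}}+\frac1{H_2^{n+1/2}}\ll D^{-\frac12-\frac1{4n}}.
$$
Thus $|U|\ll4^{\omega(D)}D^{-1/(8n)}+o(1)$, which tends to 0 by the divisor bound.
\end{proof}

\section{Global results}\label{s:global}

We first average over boxes. A sequence of boxes $V(H_1)\times\dots\times V(H_k)$ will be called \emph{admissible} if
$$
H_1\ge\dots\ge H_k,\qquad H_k\to\infty,\qquad H_1/H_2\to\infty,\qquad\log H_1\ll H_k .
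$$

\begin{proposition}\label{prop:box}
Let $\Phi$ be $w$ or $\rho$, and fix an integer $a\ne0$ and a compact interval $I\subset\R_{>0}$. Along any admissible sequence of boxes,
$$
\E_{f_1,\dots,f_k}\ \Phi(af_1\cdots f_k)\ \mathbf 1_{|f_1\cdots f_k|\le\tau H_1\cdots H_k}\prod_{i=1}^k\gamma_i(f_i)\longrightarrow0,
$$
uniformly for $\tau\in I$ and for arbitrary functions $\gamma_i:V\to[-1,1]$.
\end{proposition}

\begin{proof}
Put $(r,s,t)=(f_1,f_2,f_3)$ and $h=af_4\cdots f_k$, and let $\varepsilon>0$.

The tuples whose product vanishes, has a triple zero or has two double zeros form a closed subset of codimension at least 2. This is because multiplication of forms is a finite map on the associated projective spaces. Apply Theorem \ref{thm:ekedahl} to this subset, and Proposition \ref{prop:square} to the pairs $(r,s)$, $(r,t)$ and $(s,t)$. We find an $M>|a|$ such that, in all sufficiently late boxes, $(r,s,t)$ is generic for $(h,M)$ outside a proportion $\varepsilon$ of the tuples. Fix this $M$.

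Let $\Omega=[-1,1]^{n+1}\times\prod_{p\le M}V\otimes\Z_p$, with its natural probability measure. Map $f_i$ to $\Omega$ by $f_i/H_i$ in the real coordinate and by $f_i$ in the others. The images of the tuples become equidistributed in $\Omega^k$. The product of the local signs in Theorem \ref{intro:formula} is a function on $\Omega^k$, since the real sign is invariant under positive scaling. It is locally constant outside the closed null set where a discriminant vanishes. The height cutoff is also a function on $\Omega^k$, locally constant outside the set $|x_1\cdots x_k|=\tau$. By homogeneity, small neighbourhoods of this set have uniformly small measure for $\tau\in I$.

Now subdivide $\Omega^k$ into finitely many cells, each a product of cubes and residue classes. If the subdivision is fine enough then, for every $\tau\in I$, both functions are constant on each cell, apart from cells of total measure at most $\varepsilon$. The indicator function of a cell is a product of functions of the individual $f_i$.

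By Theorem \ref{intro:formula}, the average in the statement is therefore, up to an error $O(\varepsilon)+o(1)$, a sum of a bounded number of terms of the form
$$
\E_{f_4,\dots,f_k}\ \E_{r,s,t}\ P(r,s,t)\,\chi_{s,t}(r).
$$
Here $P$ is pairwise and may depend on $f_4,\dots,f_k$. Each term tends to 0 by Theorem \ref{intro:cancel}, which is uniform in $P$.
\end{proof}

\begin{theorem}\label{thm:main}
We have $\#\cF(X)\asymp X^{n+1}(\log X)^{k-1}$. Let $\Phi$ be $w$ or $\rho$, and let $\Sigma$ be a set of forms of degree $nk$ defined by finitely many congruence conditions on the coefficients. Then
$$
\sum_{F\in\cF(X)\cap\Sigma}\Phi(F)=o\bigl(\#\cF(X)\bigr).
$$
\end{theorem}

\begin{proof}
Let $\cT(X)$ be the set of tuples $(a,f_1,\dots,f_k)$ with $a\ge1$, each $f_i\in V$ primitive, and $|af_1\cdots f_k|\le X$. Sort these tuples into \emph{blocks}, according to $a$ and to the powers of two $H_i$ with $H_i/2<|f_i|\le H_i$. For a block put $\tau=X/(aH_1\cdots H_k)$, and write $Z=X^{n+1}(\log X)^{k-1}$.

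Since heights are multiplicative up to constants, non-empty blocks have $\tau\gg1$. A block contains $\ll(X/a\tau)^{n+1}$ tuples. For given $a$ the values of $\tau$ lie in a geometric progression of ratio 2, and each value is shared by $\ll(\log X)^{k-1}$ blocks. Summing gives $\#\cT(X)\ll Z$, and shows that the blocks with $a\tau>N$ contain $\ll Z/N$ tuples. The blocks with $a=1$ and with $\tau$ of a fixed large size show that $\#\cT(X)\gg Z$.

Fix $N$ and consider the blocks with $a\tau\le N$. Here $a$ takes finitely many values and $\tau$ lies in a compact interval. Only $O_N((\log X)^{k-2}\log\log X)$ of these blocks have some $H_i<\log X$, or have two of the $H_i$ within a factor $\log X$ of each other. They contain $o(Z)$ tuples. Any sequence of the remaining blocks with $X\to\infty$ is admissible, once the factors are reordered.

In these blocks a proportion $o(1)$ of the tuples have a reducible $f_i$ or two proportional factors. Moreover, Proposition \ref{prop:box} shows that the sum of $\Phi(af_1\cdots f_k)$ over the tuples of such a block with $af_1\cdots f_k\in\Sigma$ is $o(X^{n+1})$, uniformly in the block. Indeed, we may take $\gamma_i$ to be the indicator function of the primitive forms of height greater than $H_i/2$ in a given residue class, and sum over finitely many classes.

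Letting $N\to\infty$, we conclude that the sum of $\Phi$ over the tuples in $\cT(X)$ with product in $\Sigma$ is $o(Z)$, and that all but $o(Z)$ tuples have $k$ irreducible and pairwise non-proportional factors. By Gauss's lemma every $F\in\cF(X)$ arises from a tuple in $\cT(X)$. If $F$ has $k$ irreducible factors, it arises from exactly $2^{k-1}k!$ tuples. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main} and Corollary \ref{intro:ranks}]
Take $\Sigma$ to be the set of all forms in Theorem \ref{thm:main}. Both $w$ and $\rho$ take the values $\pm1$ on $\cF(X)$, so each value has density $\frac12$. When the Tate--Shafarevich group of $J_F$ is finite, $\rk_2J_F$ is its Mordell--Weil rank.
\end{proof}

\end{document}
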